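\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Smooth factors: a short proof]{A Short Proof of the Smooth Factor Theorem for Projective Actions of Higher Rank Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodnik and Spatzier proved that a smooth factor of the action of a higher rank lattice on a flag manifold is $C^\infty$-conjugate to a standard action, provided that it has a differentiable sink. We give a short proof of this theorem, which treats all root systems at once and uses no arithmeticity, equidistribution or measure rigidity.
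\end{abstract}

\maketitle

\section{Introduction}

A lattice $\Gamma$ in a semisimple Lie group $G$ acts on every flag manifold $G/P$. This action has the obvious factors $G/Q$, where $Q$ is a parabolic subgroup containing $P$, and in higher rank one expects no others. Margulis proved this for measurable factors and irreducible lattices, on the way to his normal subgroup theorem (see \cite[Ch.~IV]{Margulis}). Dani \cite{Dani} proved it for topological factors. Smooth factors were classified by Gorodnik and Spatzier \cite{GS}, under a dynamical hypothesis that we now recall.

\begin{definition}
A fixed point $m$ of a $C^1$-map $f$ is a \emph{differentiable sink} if the spectral radius of $Df_m$ is less than one.
\end{definition}

By a \emph{$C^0$-semi-conjugacy} we mean a continuous equivariant surjection. Our purpose is to give a short proof of the main theorem of \cite{GS}.

\begin{theorem}[Gorodnik--Spatzier]\label{th:main}
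Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$ whose simple factors all have real rank at least two, and let $P$ be a parabolic subgroup of $G$. Suppose that $\psi:G/P\to M$ is a $C^0$-semi-conjugacy from the standard action of $\Gamma$ to a $C^\infty$-action $\rho$ on a manifold $M$, and that $\rho(\gamma_0)$ has a differentiable sink for some $\gamma_0\in\Gamma$. Then $\psi=\phi\circ\pr$, where $Q\supset P$ is a parabolic subgroup, $\pr:G/P\to G/Q$ is the natural map, and $\phi:G/Q\to M$ is a $\Gamma$-equivariant $C^\infty$-diffeomorphism.
\[
\begin{tikzcd}
G/P \arrow[d,"\psi"'] \arrow[dr,"\pr"] & \\
M & G/Q \arrow[l,dashed,"\phi"]
\end{tikzcd}
\]
\end{theorem}

Brown, Rodriguez Hertz and Wang \cite{BRHW} later removed the sink hypothesis for irreducible lattices, and allowed finite regularity. Their approach rests on a classification of certain invariant measures for the diagonal action on the suspension space. Our proof uses the sink and does not recover these extensions.

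The outline of our argument is due to \cite{GS}. One finds a sink with a large centraliser, obtains projections onto root manifolds as limits of the centraliser, proves smoothness on the root manifolds, and recovers a point from its projections by the ``marionette'' argument.

The main simplification is in the third step, which is the longest in \cite{GS}. There it requires equidistribution of horospheres, an analysis of three cases, and an irreducibility property of root spaces whose proof uses the classification of simple Lie algebras. Here it is one induction on dimension. We observe that the transversality needed for the induction is a Zariski open condition on an element of $G$. It can therefore be checked on an element \emph{outside} the lattice, and a translation of the root manifold will do.

The other steps shorten as well. The contraction principle replaces the proximality estimates used to produce sinks. An elementary lemma on a finite-dimensional space of functions replaces normal forms and stable manifolds. The root combinatorics in the marionette argument reduces to the remark that the vector fields annihilating a function form a Lie algebra.

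Apart from textbook facts, we use Dani's theorem and two theorems on maximal tori, due to Prasad--Rapinchuk and Prasad--Raghunathan. They are stated below, and none of them involves the smooth structure of $M$.

\subsection*{Organisation of the paper}
Section \ref{sec:flag} reduces the theorem to the smoothness of a conjugacy and fixes notation. In Section \ref{sec:sink} we choose the sink, and in Section \ref{sec:proj} we construct one-parameter families of maps onto the root manifolds that are smooth on $M$. Section \ref{sec:root} contains the induction, and Section \ref{sec:final} finishes the proof.

\section{Actions on flag manifolds}\label{sec:flag}

\subsection{Reduction to a conjugacy}
The centre of $G$ acts trivially on $G/P$, so its intersection with $\Gamma$ acts trivially on $M$. Since $G$ has no compact factors, $\Ad(\Gamma)$ is a lattice in $\Ad(G)$ (see \cite[Ch.~V]{Raghunathan}). We may therefore assume that $G=\bG(\R)^\circ$ for a connected semisimple $\R$-group $\bG$ of adjoint type. Then $G$ is the direct product of its simple factors, and we give it the Zariski topology induced from $\bG$.

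\begin{theorem}[Dani \cite{Dani}]
Let $G$, $\Gamma$ and $P$ be as in Theorem \ref{th:main}. Every continuous equivariant map from $G/P$ onto a Hausdorff $\Gamma$-space is the composition of $\pr:G/P\to G/Q$, for some parabolic subgroup $Q\supset P$, with an equivariant homeomorphism.
\end{theorem}

Thus we have an equivariant homeomorphism
\[
\phi:X=G/Q\to M
\]
with $\psi=\phi\circ\pr$, and our task is to show that it is a diffeomorphism. We may assume that $X$ is not a point.

We recall that $\Gamma$ is finitely generated (by property (T)), is Zariski dense (by Borel's density theorem), and acts minimally on $X$ \cite[Lemma~8.5]{Mostow}.

\begin{lemma}\label{l:return}
Let $x\in X$, let $O\subset X$ be non-empty and open, and let $R=\{\delta\in\Gamma:\delta x\in O\}$. Then finitely many left translates of $R$ cover $\Gamma$. In particular, $R$ is Zariski dense.
\end{lemma}

\begin{proof}
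By minimality and compactness, $X=\delta_1O\cup\dots\cup\delta_\ell O$ for some $\delta_j\in\Gamma$. Hence $\Gamma=\delta_1R\cup\dots\cup\delta_\ell R$. The last claim follows because $\Gamma$ is Zariski dense and $\bG$ is an irreducible variety.
\end{proof}

\subsection{The open cell}\label{sec:cell}
Let $A$ be the identity component of the real points of a maximal $\R$-split torus; it will be chosen in Section \ref{sec:sink}. Let $\Phi$ be the set of restricted roots and $\fg=\fg_0\oplus\bigoplus_{\lambda\in\Phi}\fg_\lambda$ the root space decomposition of $\fg=\Lie(G)$. Given an ordering with positive roots $\Phi^+$ and simple roots $\Delta$, we set for $I\subset\Delta$
\[
\fp_I=\fg_0\oplus\bigoplus_{\lambda\in\Phi^+}\fg_\lambda\oplus\bigoplus_{\lambda\in\Phi^+\cap\,\mathrm{span}(I)}\fg_{-\lambda},
\qquad
\fn_I^-=\bigoplus_{\lambda\in\Phi^+\setminus\mathrm{span}(I)}\fg_{-\lambda}.
\]
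Every Lie subalgebra of $\fg$ containing $\fp_\emptyset$ is one of the $\fp_I$ \cite[Prop.~7.76]{Knapp}.

There is a point $s\in X$ whose stabiliser has Lie algebra $\fp_I$ for some $I$. The map $v\mapsto\exp(v)s$ is an isomorphism of real algebraic varieties from $\fn_I^-$ onto a dense Zariski open set $U\subset X$, and we use it as a coordinate system on $U$. In these coordinates the centraliser of $A$ acts on $U$ linearly, by $\Ad$. Since the action of $G$ on $X$ is algebraic, for fixed $x\in U$ both $gx$ and $Dg_x$ are regular functions of $g$ on the Zariski open set $\{g\in G: gx\in U\}$.

For $\alpha\in\Delta\setminus I$, consider the subalgebra $\fn_\alpha$ and the \emph{root manifold} $Y_\alpha$ given by
\[
\fn_\alpha=\fg_{-\alpha}\oplus\fg_{-2\alpha},\qquad Y_\alpha=\exp(\fn_\alpha)s\subset U,
\]
where $\fg_{-2\alpha}$ may be zero. We denote by $\pi_\alpha:U\to Y_\alpha$ the linear projection along the other root spaces.

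\section{Existence of a generic sink}\label{sec:sink}

Suppose that $C\subset G$ is the direct product of $A$ with a compact torus. We then regard each root $\lambda\in\Phi$ as a homomorphism $C\to\R$ that vanishes on the compact factor. Thus for $h\in C$ the eigenvalues of $\Ad(h)$ on $\fg_\lambda$ have modulus $e^{\lambda(h)}$.

\begin{proposition}\label{p:generic}
The groups $A$ and $C$ can be chosen so that $Z=\Gamma\cap C$ has the following properties.
\begin{enumerate}
\item[(i)] The quotient $C/Z$ is compact.
\item[(ii)] If the components of $z\in Z$ in the simple factors of $G$ all have infinite order, then $\lambda(z)\ne0$ for all $\lambda\in\Phi$.
\item[(iii)] There is $\gamma\in Z$ such that $\lambda(\gamma)\neq0$ for all $\lambda\in\Phi$ and $\rho(\gamma)$ has a differentiable sink.
\end{enumerate}
\end{proposition}

Recall that $g\in G$ is \emph{$\R$-regular} if $\Ad(g)$ has as few eigenvalues of modulus one as possible, counted with multiplicity. If $g$ is also regular, then $Z_{\bG}(g)^\circ$ is a maximal torus containing $g$ and a maximal $\R$-split torus. We quote two results.

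\begin{theorem}[Prasad--Rapinchuk {\cite[Theorem~2]{PRap}}]\label{th:PRap}
Suppose that $\bG$ is defined over a finitely generated subfield $K$ of $\R$, and let $S$ be a finitely generated Zariski dense subsemigroup of $\bG(K)$. Then $S$ contains a regular $\R$-regular element $\gamma$ such that the only $K$-subtori of $\bT=Z_{\bG}(\gamma)^\circ$ are the products of intersections of $\bT$ with $K$-simple factors of $\bG$.
\end{theorem}

\begin{theorem}[Prasad--Raghunathan {\cite[\S1]{PRag}}]\label{th:PRag}
Suppose that $\gamma\in\Gamma$ is $\R$-hyper-regular: on the exterior algebra $\bigwedge\fg$, the element $\gamma$ has as few eigenvalues of modulus one as is possible in $G$, and does not have the eigenvalue $-1$. Then $Z_G(\gamma)/Z_\Gamma(\gamma)$ is compact.
\end{theorem}

The semigroup is provided by the following version of \cite[Prop.~3.1]{GS}.

\begin{lemma}\label{l:semigroup}
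There is a finitely generated Zariski dense subsemigroup $S\subset\Gamma$ such that $\rho(\delta)$ has a differentiable sink for every $\delta\in S$.
\end{lemma}

\begin{proof}
Let $m_0$ be a differentiable sink of $\rho(\gamma_0)$. In a suitable chart there is a closed Euclidean ball $B$ centred at $m_0$ on which $\|D\rho(\gamma_0)\|\le\theta$, for some $\theta<1$. Call $\delta\in\Gamma$ \emph{contracting} if $\rho(\delta)B\subset B$ and $\|D\rho(\delta)\|\le\theta$ on $B$. The contracting elements form a semigroup containing $\gamma_0$. Each of them has a fixed point in $B$, which is a differentiable sink.

By Lemma \ref{l:return}, the elements $\delta\in\Gamma$ with $\rho(\delta)m_0\in\mathrm{int}(B)$ generate a subgroup $\Gamma'$ of finite index. This subgroup is finitely generated, so finitely many such elements $\delta_1,\dots,\delta_\ell$ generate it. The sets $\rho(\gamma_0^n)B$ shrink to $m_0$, so for large $n$ the map $\rho(\gamma_0^n\delta_j\gamma_0^n)$ sends $B$ into itself, with derivative $O(\theta^{2n})$. Fix $n$ such that all $\gamma_0^n\delta_j\gamma_0^n$ are contracting, and let $S$ be the semigroup that they generate together with $\gamma_0$. The Zariski closure of $S$ is a group. Hence it contains $\Gamma'$ and is equal to $\bG$.
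\end{proof}

\begin{proof}[Proof of Proposition \ref{p:generic}]
Choose a finitely generated field $K\subset\R$ such that $\bG$ and its $\R$-simple factors are defined over $K$ and $\Gamma\subset\bG(K)$. Apply Theorem \ref{th:PRap} to the semigroup $S$ of Lemma \ref{l:semigroup} to obtain $\gamma$ and $\bT$. Put $C=\bT(\R)^\circ$, and let $A$ be its split part. As $\gamma$ is $\R$-regular and $G$ has no compact factors, all components of $\gamma$ have infinite order.

Let $z\in\Gamma\cap\bT$ be any element whose components all have infinite order. The identity component of the Zariski closure of $\langle z\rangle$ is a $K$-subtorus that projects non-trivially to every factor. So $\langle z\rangle$ is Zariski dense in $\bT$. If $\chi$ is a character of $\bT$ with $|\chi(z)|=1$, then the character $\chi\bar\chi$ is trivial on $z$, and hence on $\bT$. Therefore
\begin{equation}\label{eq:char}
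|\chi(z)|=1\quad\Longrightarrow\quad\chi|_A=1.
\end{equation}
Applying this to the weights of $\bT$ on $\fg_\lambda\otimes\mathbb{C}$ gives (ii).

Now take $z=\gamma$. By \eqref{eq:char}, the number of eigenvalues of modulus one of $\gamma$ on $\bigwedge\fg$ is the dimension of the subspace fixed by $A$. This is the least possible, because the hyperbolic part of any element of $G$ is conjugate into $A$. Also, $\chi(\gamma)=-1$ is impossible, since then $\chi^2$, and hence $\chi$, would be trivial on $\bT$. So Theorem \ref{th:PRag} applies. As $C$ has finite index in $Z_G(\gamma)$, we obtain (i). Finally, a positive power of $\gamma$ lies in $C\cap S$ and satisfies (iii).
\end{proof}

\section{Projection maps}\label{sec:proj}

We fix $C$, $Z$ and $\gamma$ as in Proposition \ref{p:generic}, order the roots so that $\lambda(\gamma)>0$ for $\lambda\in\Phi^+$, and use the notation of Section \ref{sec:cell}. Then $C$ preserves $U$, and $\gamma$ acts on $U$ as a linear contraction. Hence $W=\phi(U)$ is a dense open subset of $M$ on which $\rho(\gamma)^n\to\phi(s)$ pointwise. The basin of a differentiable sink of $\rho(\gamma)$ is open, so it meets $W$. It follows that this sink is $\phi(s)$.

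\begin{proposition}\label{p:proj}
For every $\alpha\in\Delta\setminus I$ there is $b\in\Lie(C)$ with $\alpha(b)\ne0$ for which the following holds. If
\[
p_t=\exp(tb)\circ\pi_\alpha:U\to Y_\alpha\qquad\text{and}\qquad\tilde p_t=\phi\circ p_t\circ\phi^{-1}:W\to W,
\]
then the map $(t,m)\mapsto\tilde p_t(m)$ is $C^\infty$ on $\R\times W$.
\end{proposition}

We shall use the next lemma, which is proved at the end of the section. It is a coordinate-free substitute for the normal forms of \cite{Sternberg,GK}. The idea of viewing normal forms as a linear action on a finite-dimensional space is known; see, for instance, \cite{BEFRH}.

\begin{lemma}\label{l:linear}
Let $f$ be a $C^\infty$-diffeomorphism of a manifold $W$, with a differentiable sink $w$ to which all forward orbits converge. Then there is a finite-dimensional subspace $E\subset C^\infty(W)$ such that
\begin{enumerate}
\item[(i)] $u\circ h\in E$ for every $u\in E$ and every $C^\infty$-map $h:W\to W$ commuting with $f$;
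\item[(ii)] the differentials of the functions in $E$ span the cotangent space at every point.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:proj}]
We first choose $b$ so that every $p_t$ is a limit of elements of $Z$. Define $a\in\Lie(A)$ by $\alpha(a)=0$ and $\beta(a)=1$ for $\beta\in\Delta\setminus\{\alpha\}$. Then $\exp(ta)\to\pi_\alpha$ as linear maps of $U$ when $t\to+\infty$.

The closure of the image of $\exp(\R a)$ in the compact torus $C/Z$ is a subtorus, in which each half of this one-parameter group is dense. Let $H$ be the identity component of the preimage of this subtorus in $C$. Then $H$ contains $\exp(\R a)$ and is a covering group of the subtorus. So for every $h\in H$ there are $t_n\to+\infty$ and $h_n\to h$ in $H$ with $h_nZ=\exp(-t_na)Z$. Thus
\begin{equation}\label{eq:limit}
z_n=h_n\exp(t_na)\in Z\cap H\qquad\text{and}\qquad z_n\to h\circ\pi_\alpha\quad\text{on }U.
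\end{equation}
In particular, $\beta(z_n)\to\infty$ for all $\beta\in\Delta\setminus\{\alpha\}$. Every simple factor of $G$ has rank at least two, and so carries such a root $\beta$. Hence all components of $z_n$ have infinite order for large $n$, and $\alpha(z_n)\neq0$ by Proposition \ref{p:generic}(ii). Since $H$ is connected, there is $b\in\Lie(H)$ with $\alpha(b)\ne0$. By \eqref{eq:limit}, each $\tilde p_t$ is a pointwise limit on $W$ of maps in $\rho(Z)$.

Now let $E$ be given by Lemma \ref{l:linear} for $f=\rho(\gamma)|_W$. It is invariant under $\rho(Z)$, because $Z$ is abelian. Being finite-dimensional, it is closed under pointwise limits. So the formula $L_tu=u\circ\tilde p_t$ defines linear operators on $E$, which depend continuously on $t$. Since $\pi_\alpha$ is an idempotent commuting with $C$, we have $L_{t+t'}=L_tL_{t'}$. Thus $L_0$ is an idempotent, $L_t=L_tL_0$, and the $L_t$ form a continuous one-parameter group on the image of $L_0$. Such a group is a matrix exponential, so $L_t$ is smooth in $t$. Consequently
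\[
(t,m)\mapsto u(\tilde p_t(m))=(L_tu)(m)
\]
is smooth for every $u\in E$. The map $(t,m)\mapsto\tilde p_t(m)$ is continuous, and $E$ contains a system of local coordinates around every point of $W$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:linear}]
Take a chart with $w=0$ and a closed Euclidean ball $B$ about $0$ on which $\|Df\|\le\theta$, where $0<\theta<1$. We claim that for every $r\ge0$,
\begin{equation}\label{eq:decay}
\sup_B\|D^r(f^n)\|=O(\theta^n)\quad\text{as }n\to\infty.
\end{equation}
This is clear for $r=0,1$. Let $r\ge2$, and write $d_n$ for the left-hand side. By the chain rule, $D^r(f\circ f^n)$ is the sum of $Df\cdot D^r(f^n)$ and of terms that each contain at least two derivatives of $f^n$ of lower order. By induction on $r$, we get $d_{n+1}\le\theta d_n+O(\theta^{2n})$. So $d_n/\theta^n$ is bounded, as claimed.

Put $Tu=u\circ f$, and let $\fm_k\subset C^\infty(W)$ consist of the functions whose derivatives of orders $0,\dots,k-1$ vanish at $w$. Let $u\in\fm_k$. On $B$, each term in a derivative of $T^nu$ is $(D^ju)\circ f^n$ applied to $j$ derivatives of $f^n$, for some $j\ge0$, and $(D^ju)\circ f^n=O(\theta^{n\max(k-j,0)})$. By \eqref{eq:decay}, every derivative of $T^nu$ is $O(\theta^{kn})$ on $B$. The same then holds on any compact subset of $W$, since an iterate of $f$ maps it into the interior of $B$.

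Fix $k\ge2$ such that $\theta^k<|\mu|$ for every eigenvalue $\mu$ of $Df_w$. For each such $\mu$, the series $-\sum_{n\ge0}\mu^{-n-1}T^nu$ converges in the $C^\infty$-topology for $u\in\fm_k\otimes\mathbb{C}$, and it inverts $T-\mu$ on this space. Let $q$ be the characteristic polynomial of $Df_w$ raised to the power $\dim(\fm_1/\fm_k)$. Then $q(T)$ is bijective on $\fm_k$. We set
\[
E=\{u\in C^\infty(W): q(T)u=0\}.
\]
Property (i) is immediate. Since $E\cap\fm_k=0$ and $\fm_k$ has finite codimension, $E$ is finite-dimensional.

To prove (ii), let $u\in\fm_1$. By Fitting's lemma, $\fm_1/\fm_k$ is the direct sum of the kernel and the image of $q(T)$. So $u=u_1+q(T)u_2$ with $u_1,u_2\in\fm_1$ and $q(T)u_1\in\fm_k$. Choose $u_3\in\fm_k$ with $q(T)u_3=q(T)u_1$, so that $u_1-u_3\in E$. The differential of $u_3$ vanishes at $w$, and so does that of $q(T)u_2$, by the Cayley--Hamilton theorem. Hence $u_1-u_3$ and $u$ have the same differential at $w$. This proves (ii) at $w$, and therefore near $w$. Since $TE\subset E$ and all orbits converge to $w$, it holds everywhere.
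\end{proof}

\section{Smoothness along root manifolds}\label{sec:root}

So far $\pi_\alpha$ is known to be smooth when both its source and its target are viewed in $M$. We now show that, on an open set, the target may be given its standard smooth structure.

\begin{proposition}\label{p:root}
For every $\alpha\in\Delta\setminus I$ there is a non-empty open set $O_\alpha\subset U$ such that the map $\pi_\alpha\circ\phi^{-1}:\phi(O_\alpha)\to Y_\alpha$ is $C^\infty$.
\end{proposition}

We use two facts from calculus. An injective smooth map is an immersion on some non-empty open set, by the constant rank theorem applied where the rank is maximal. Also, an immersion locally has a smooth left inverse. The induction below is modelled on the usual proof of the Chow--Rashevskii theorem.

\begin{proof}
Let $b$, $p_t$ and $\tilde p_t$ be as in Proposition \ref{p:proj}. Call a $C^\infty$-immersion $c$ of a neighbourhood of $0\in\R^k$ into $Y_\alpha$ \emph{admissible} if $\phi\circ c$ is a $C^\infty$-map into $M$. We show by induction that admissible immersions exist for all $k\le\dim Y_\alpha$. For $k=0$ any point will do.

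Let $c$ be admissible, with $k<\dim Y_\alpha$. For $g\in G$ with $gc(0)\in U$, define
\[
c_g(t,y)=p_t(g\,c(y))\in Y_\alpha
\]
for $(t,y)$ near the origin of $\R\times\R^k$. If $\delta\in\Gamma$ is such an element, then
\[
\phi(c_\delta(t,y))=\tilde p_t\big(\rho(\delta)\,\phi(c(y))\big)
\]
is smooth in $(t,y)$. So it is enough to find $\delta\in\Gamma$ such that $c_\delta$ is an immersion at the origin. The derivative of $c_g$ at the origin is a regular function of $g$, so this condition is Zariski open. As $\Gamma$ is Zariski dense, it is enough to find one $g\in G$ that satisfies it.

Choose $g_0\in\exp(\fn_\alpha)$ with $g_0c(0)=s$. Let $V$ be the image of $D(g_0\circ c)_0$, which is a proper subspace of $T_sY_\alpha=\fn_\alpha$. We try $g=\exp(v)g_0$ with $v\in\fn_\alpha$. This element preserves $Y_\alpha$, where $\pi_\alpha$ is the identity. Hence
\[
\exp(-v)\,c_g(t,y)=\exp\big(t\Ad(\exp(-v))b\big)\,g_0c(y).
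\]
The image of the derivative of this map at the origin is spanned by $V$ and by the class of $\Ad(\exp(-v))b$ in $T_sX=\fg/\fp_I\simeq\fn_I^-$. Since $b\in\fp_I$, this class is
\[
[b,v]+O(\|v\|^2).
\]
The eigenvalues of $\ad(b)$ on $\fn_\alpha$ have real part $-\alpha(b)$ or $-2\alpha(b)$, so $\ad(b)$ is invertible on $\fn_\alpha$. Choose $v$ with $[b,v]\notin V$, and replace it by a small non-zero multiple. Then the class above lies outside $V$, and $c_g$ is an immersion at the origin. This completes the induction.

The case $k=\dim Y_\alpha$ shows that $\phi|_{Y_\alpha}$ is smooth on a non-empty open subset of $Y_\alpha$. It is also injective. So there are a non-empty open set $Y'\subset Y_\alpha$ and a smooth map $\sigma$, from a neighbourhood of $\phi(Y')$ in $M$ to $Y_\alpha$, such that $\sigma\circ\phi=\mathrm{id}$ on $Y'$. Put $O_\alpha=\pi_\alpha^{-1}(Y')$. On $\phi(O_\alpha)$ we have
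\[
\pi_\alpha\circ\phi^{-1}=\sigma\circ\phi\circ\pi_\alpha\circ\phi^{-1}=\sigma\circ\tilde p_0,
\]
which is smooth.
\end{proof}

\section{Completion of the proof}\label{sec:final}

We finish with the marionette argument of \cite[\S6]{GS}. It rests on the following lemma, whose proof comes last.

\begin{lemma}\label{l:separate}
For every non-zero $v\in T_sX$ there are $\alpha\in\Delta\setminus I$ and $g\in G$ such that $gs\in U$ and $D(\pi_\alpha\circ g)_s\,v\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
For fixed $v$ and $\alpha$, the condition on $g$ in Lemma \ref{l:separate} is Zariski open. By Lemma \ref{l:return}, we can therefore take $g$ to be an element $\delta\in\Gamma$ with $\delta s\in O_\alpha$. As $T_sX$ is finite-dimensional, there are finitely many pairs $(\alpha_j,\delta_j)$, with $\delta_j\in\Gamma$ and $\delta_js\in O_{\alpha_j}$, such that
\[
\Pi=(\pi_{\alpha_1}\circ\delta_1,\dots,\pi_{\alpha_\ell}\circ\delta_\ell)
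\]
is an immersion at $s$. The components of $\Pi\circ\phi^{-1}$ are the maps $(\pi_{\alpha_j}\circ\phi^{-1})\circ\rho(\delta_j)$, which are smooth near $\phi(s)$ by Proposition \ref{p:root}. Composing with a local left inverse of $\Pi$, and using the continuity of $\phi^{-1}$, we see that $\phi^{-1}$ is smooth near $\phi(s)$.

Since $\phi^{-1}$ is injective, it is an immersion on a non-empty open set. It is a local diffeomorphism there, because the homeomorphic manifolds $M$ and $X$ have the same dimension. Thus the set of points near which $\phi^{-1}$ is a local $C^\infty$-diffeomorphism is non-empty. It is also open and $\Gamma$-invariant, so by minimality it is all of $M$. Hence $\phi$ is a $C^\infty$-diffeomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:separate}]
Consider the vector-valued functions $F_\alpha(g)=\pi_\alpha(gs)$, $\alpha\in\Delta\setminus I$, on the open set $\{g\in G:gs\in U\}$. Viewing $\xi\in\fg$ as a left-invariant vector field, we have
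\[
(\xi F_\alpha)(g)=D(\pi_\alpha\circ g)_s\,(\xi+\fp_I).
\]
So we must show that
\[
\mathfrak h=\{\xi\in\fg:\ \xi F_\alpha\equiv0\text{ for all }\alpha\in\Delta\setminus I\}
\]
is equal to $\fp_I$. Clearly $\mathfrak h$ is a Lie subalgebra containing $\fp_I$, so $\mathfrak h=\fp_J$ for some $J\supset I$. For $\alpha\in\Delta\setminus I$ and $\xi\in\fg_{-\alpha}$ we have $F_\alpha(\exp(t\xi))=t\xi$. Hence $\fg_{-\alpha}\not\subset\mathfrak h$, that is, $\alpha\notin J$. Therefore $J=I$.
\end{proof}

\end{document}
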